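# Generalized torsion and Dehn filling: a sharp slope bound and hyperbolic counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito, Motegi and Teragaito proved that if a knot bounds a singular disk meeting it in $p$ points, all positive, then its meridian becomes a generalized torsion element after every surgery of slope $r\ge p$. We extend this to $r>p-1$ and show that the new threshold is optimal for every even $p$. They conjectured that every non-zero rational surgery on a non-trivial knot produces generalized torsion. We construct hyperbolic knots for which no such surgery does. All these surgeries are hyperbolic. The knot groups themselves have no generalized torsion and are not bi-orderable.

## 1. Introduction

An element $g\neq1$ of a group is a *generalized torsion element* if some non-empty product of its conjugates is $1$. A group with no such element is called *GTF*. Bi-orderable groups are GTF, and Motegi and Teragaito [MT] conjectured the converse for 3-manifold groups.

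For a knot $K\subset S^3$, let $G(K)$ be its group, $\mu,\lambda$ its meridian and longitude, and $K(r)$ the result of $r$-surgery. We write $r=m/n$ in lowest terms with $n\ge1$. A *$(p,q)$-singular spanning disk* is a singular disk bounded by $K$ whose interior meets $K$ transversely in $p$ positive and $q$ negative points.

### Previous results

Ito, Motegi and Teragaito [IMT, Theorem 1.4] proved that a $(p,0)$-disk makes $\mu$ a generalized torsion element of $\pi_1K(r)$ for $r\ge p$. For double twist knots they obtained a larger range, which for the figure-eight knot is $|r|\ge 2-1/n$. They conjectured that $\pi_1K(r)$ has generalized torsion for every non-trivial $K$ and every $r\ne0,\infty$ [IMT, Conjecture 1.2]. They also asked whether $\mu$ always provides it, at least for large $|r|$ [IMT, Question 6.2].

Clay, Lu and Staruch [CLS] extended the construction to diagrams whose negative crossings occur in two batches. They also lowered the threshold by one for positive diagrams having two longest bridges.

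In the other direction, Cai and Clay [CC] disproved the conjecture of [MT] with a toroidal manifold, a union of two figure-eight knot exteriors. They asked whether the conjecture holds for groups that do not split over $\mathbb Z^2$ [CC, Question 1.4].

### New results

A *clasp* of a singular spanning disk is a pair of disjoint embedded arcs in the domain that are mapped to the same path with opposite directions. Each arc is required to join the boundary to an interior intersection point with $K$, and to miss $K$ otherwise.

**Theorem A.** *Let $K$ be a non-trivial knot with a $(p,0)$-singular spanning disk.*

1. *The meridian is a generalized torsion element of $\pi_1K(r)$ for every rational $r>p-1$.*
2. *If the disk has a clasp, this also holds for $r=p-1$.*

*For every even $p\geq 2$ the threshold is optimal: the torus knot $T(2,p+1)$ has a $(p,0)$-disk, and its meridian is not a generalized torsion element for any non-zero $r<p-1$.*

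Mirroring gives the statement for $(0,q)$-disks. For the figure-eight knot we obtain all slopes with $|r|\ge1$. We do not decide the endpoint $r=p-1$ for disks without a clasp.

Our second theorem shows that no such result holds for all knots, even if one allows any element and any non-zero slope.

**Theorem B.** *For every integer $k\ge1$ there is a genus one hyperbolic knot $K\subset S^3$, with Alexander polynomial $k^2t^2-(2k^2-1)t+k^2$, such that:*

1. *for every $r\in\mathbb Q\setminus\{0\}$, the manifold $K(r)$ is hyperbolic and $\pi_1K(r)$ has no generalized torsion element;*
2. *$G(K)$ has no generalized torsion element and is not bi-orderable.*

Thus Conjecture 1.2 of [IMT] fails at every slope for these knots, and both parts of Question 6.2 have a negative answer. The groups in (1) have finite abelianization, so they are not bi-orderable. This answers the question of Cai and Clay negatively. To my knowledge, these are the first hyperbolic counterexamples to the Motegi–Teragaito conjecture, and the first among knot groups.

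Section 2 proves Theorem A. Sections 3 and 4 construct a satellite knot whose non-zero surgeries have GTF groups. Sections 5–7 remove the essential tori by an operation that extends each of these groups by a free group.

## 2. Proof of Theorem A

By [IMT, Lemma 3.1], the disk gives a factorization
$$s:=\mu^p\lambda=x_1\cdots x_p$$
with each $x_i$ conjugate to $\mu$. Put $\Lambda=\langle\mu,\lambda,x_1,\dots,x_p\rangle\le G(K)$.

**Lemma 2.1.** *There is $\alpha\in G(K)$ such that each of $\alpha\mu\alpha^{-1}$ and $\alpha^{-1}\mu\alpha$ is conjugate, by an element of $\Lambda$, to one of the $x_i$.*

*Proof.* Realize the factorization by a proper map $f$ from a disk with $p$ holes to the knot exterior. Arrange that the outer boundary maps homeomorphically to a simple curve of slope $p$. Arrange that the inner boundaries map to disjoint, coherently oriented meridians, each crossing that curve once. Let $o_i$ and $q_i$ be the preimages of the $i$-th crossing on the outer boundary and on the $i$-th inner boundary.

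Make $f$ generic, so that its only singularities are double curves, triple points and branch points. Then
$$\mathcal D=\{(u,v):u\ne v,\ f(u)=f(v)\}$$
is a 1-manifold, oriented by the cross product of the normals at $u$ and $v$. Its boundary points are the $(o_i,q_i)$ and the $(q_i,o_i)$. All $p$ crossings have the same sign, so the points $(o_i,q_i)$ all have the same boundary orientation. Hence the component starting at $(o_1,q_1)$ either ends at some $(q_j,o_j)$ or converges to $(b,b)$ for a branch point $b$.

In the first case we have a path from $o_1$ to $q_j$ and a path from $q_1$ to $o_j$ with the same image. Join the ends of this image to the base point within the boundary torus, and call the resulting element $\alpha$. The first path shows that $\alpha\mu\alpha^{-1}$ is $\Lambda$-conjugate to $x_j$. The reverse of the second shows that $\alpha^{-1}\mu\alpha$ is $\Lambda$-conjugate to $x_1$.

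In the second case we have a path from $o_1$ through $b$ to $q_1$ with null-homotopic image. Then $x_1$ is $\Lambda$-conjugate to $\mu$, and we take $\alpha=1$. ∎

Now work in $\pi_1K(r)$. The meridian normally generates this group, so it is non-trivial by Property P [KM]. Suppose it is not a generalized torsion element. Declare $a<b$ if $a^{-1}b$ is a non-empty product of conjugates of $\mu$. This is a strict partial order, invariant under multiplication on both sides.

**(1)** Put $d=pn-m$. Then $d<n$ and $s^n=\mu^d$. We have
$$1<x_i\le s\le s^n=\mu^d .$$
So every element of $\Lambda$ lies between two powers of $\mu$. Also $x_i^{nj}\le s^{nj}=\mu^{dj}$ for all $j\ge1$. By Lemma 2.1 there is an integer $c$, independent of $j$, with
$$\alpha\mu^{nj}\alpha^{-1}\le\mu^{dj+c},\qquad \alpha^{-1}\mu^{nj}\alpha\le\mu^{dj+c}.$$
Choose $j$ with $dj+c<nj$ and put $y=\mu^{nj}$. Then $\alpha y\alpha^{-1}<y$ and $\alpha^{-1}y\alpha<y$. Conjugating the second inequality by $\alpha$ contradicts the first.

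**(2)** Let $\alpha$ be given by the clasp. Each of its two arcs is simple, so it can be taken as the first arc of a system defining a factorization of $s$. Since $p\ge2$ and peripheral elements commute with $s$, we get $\alpha\mu\alpha^{-1}<s$ and $\alpha^{-1}\mu\alpha<s$. At slope $p-1$ we have $s=\mu$, and the same contradiction follows. (The two-bridges argument of [CLS] uses a similar pairing.)

**Optimality.** Let $K=T(2,p+1)$. The standard diagram expresses $\mu^{p+1}\lambda$ as a product of the $p+1$ Wirtinger generators, one of which is $\mu$. Cancelling it writes $\mu^p\lambda$ as a product of $p$ conjugates of $\mu$. Capping the corresponding planar surface with meridian disks gives a $(p,0)$-disk.

Let $0\ne r<p-1=2g(K)-1$. Then $K(r)$ is a Seifert manifold that is not an L-space [OS], so its group is left-orderable [BGW]. The element $\mu^{2p+2}\lambda$ is central, and its $n$-th power is the positive power $\mu^{(2p+2)n-m}$ of $\mu$. Hence all conjugates of $\mu$ have the same sign in a left order, and no product of them is trivial. ∎

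## 3. Three building blocks

A compact 3-manifold is called hyperbolic if its interior has a complete hyperbolic metric of finite volume. A properly embedded arc is called *geodesic* if it is isotopic to a simple geodesic running from cusp to cusp.

We use the theorem of Perron and Rolfsen [PR]: a fibered link has bi-orderable group if all eigenvalues of its homological monodromy are real and positive.

**The block $E$.** This is the exterior of the figure-eight knot. It is hyperbolic. It fibers with fiber a one-holed torus $F$ and eigenvalues $(3\pm\sqrt5)/2$, so its group is bi-orderable.

The upper tunnel $\tau$ of the two-bridge presentation is geodesic [AR]. The tunnel together with a subarc of the knot is a one-bridge knot. So $\tau$ can be closed up, by an arc in $\partial E$, to an unknot in $S^3$.

**The block $C$.** Let $L=L_0\cup L_1$ bound the linear plumbing of five Hopf bands with signs $(\epsilon_1,\dots,\epsilon_5)=(+,-,+,+,-)$. This is a fibered two-bridge link, and its components are unknots. The recursion $\nabla_j=\epsilon_jz\nabla_{j-1}+\nabla_{j-2}$, with $\nabla_{-1}=0$ and $\nabla_0=1$, gives its Conway polynomial $z(1-z^2)^2$.

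So its linking number is $1$ and its Alexander polynomial is $(t-1)(t^2-3t+1)^2$. It is not a torus link, so its exterior $C$ is hyperbolic [Me]. The group $\pi_1C$ is bi-orderable. Each boundary torus includes into $C$ by an isomorphism on $H_1$.

Let $\sigma_C$ be a shortest arc between the two cusps. It is simple and geodesic.

**The block $B$.** This is the exterior of the Borromean rings
$$U_1=\{z=0,\ \tfrac{x^2}4+y^2=1\},\quad U_2=\{x=0,\ \tfrac{y^2}4+z^2=1\},\quad J=\{y=0,\ \tfrac{z^2}4+x^2=1\}.$$
Let $B(r)$ be its $r$-filling along $J$. Let $\sigma_B$ be the segment $1\le y\le2$ of the $y$-axis, which joins $U_1$ to $U_2$. We record two facts.

* **(B1)** Some sphere separating $U_1$ from $U_2$ meets $\sigma_B$ once. Take the boundary of a neighborhood of the flat disk bounded by $U_1$.
* **(B2)** $J$ bounds a genus one surface $\Theta$ disjoint from $U_1\cup U_2\cup\sigma_B$. Tube its flat disk along the half $y\le0$ of $U_2$.

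**Lemma 3.1.** *For $r\ne0,\infty$, the manifold $B(r)$ is hyperbolic and has bi-orderable group. The arc $\sigma_B$ is geodesic in $B(r)$ and in $B$.*

*Proof.* Recall that $0$-surgery on all three components gives the 3-torus. The surgery cores are disjoint circles in the three coordinate directions $\theta_1,\theta_2,\theta_3$, and the meridians of $U_1,U_2,J$ are their parallel translates.

The function $\theta_1+\theta_2$ therefore fibers $B(0)$, with fiber a two-holed torus $\Phi$. Let $\delta\in H_1(\Phi;\mathbb Q)$ be the class of a boundary circle. The monodromy fixes $\delta$ and is the identity modulo $\delta$. The core $c$ of the filling along $J$ is a non-separating curve in a fiber, and its fiber framing is the meridian of $J$. Thus $B(m/n)$ is obtained by surgery on $c$, along a slope at distance $n$ from the fiber framing.

*Hyperbolicity for $n\ge2$.* View the Borromean rings as a fully augmented link with crossing circles $U_1,U_2$. Then $B$ is a union of two regular ideal octahedra, and $J$ has an embedded cusp tiled by eight unit squares, with meridian of length $2$ and orthogonal longitude of length $4$ (see [FP]). The slope $m/n$ has length at least $8>2\pi$. The $2\pi$-theorem and geometrization show that $B(m/n)$ is hyperbolic.

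*Hyperbolicity for $n=1$.* The surgery composes the monodromy with $\pm m$ Dehn twists along $c$. The new monodromy $\varphi$ acts modulo $\delta$ as a non-trivial transvection, so it is not periodic. Since $b_1(B(m))=2$, its fixed space in $H_1(\Phi;\mathbb Q)$ is spanned by $\delta$.

Suppose $\varphi$ preserves an essential multicurve. If the multicurve has a separating component, that component is unique and cuts off a one-holed torus. The homology of this torus is an invariant complement to $\delta$, and it contains a non-zero fixed vector. Otherwise the multicurve consists of one or two non-separating curves. Orient them to be homologous modulo $\delta$. Their sum is then fixed and is not a multiple of $\delta$. Both cases are impossible. So $\varphi$ is pseudo-Anosov, and $B(m)$ is hyperbolic.

*Bi-orderability.* The fibration gives an infinite cyclic cover of $B(r)$. It is a chain of copies of $\Phi\times I$ surgered along $c\times\{\frac12\}$. Seen from either end, such a copy has group $\pi_1\Phi*_{c=w^n}\langle w\rangle$. So the group $\Gamma$ of the cover is obtained from the free group $\pi_1\Phi$ by successively adjoining roots.

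Consequently every homomorphism from $\pi_1\Phi$ to a uniquely divisible group extends uniquely to $\Gamma$. In other words, the $\mathbb Q$-completion of $\Gamma$ is a free $\mathbb Q$-group. We now apply two results.

* A torsion-free group whose maximal abelian subgroups are malnormal embeds in its $\mathbb Q$-completion [MR, Theorem 9]. This applies to the torsion-free Kleinian group $\Gamma$.
* Free $\mathbb Q$-groups are residually torsion-free nilpotent [JZ].

Hence the rational lower central series of $\Gamma$ has trivial intersection.

We have $H_1(\Gamma;\mathbb Q)=H_1(\Phi;\mathbb Q)$. Transport across a surgered copy of $\Phi\times I$ fixes $c$ and $\delta$ and is the identity modulo $c$. So the deck transformation preserves the flag $\langle\delta\rangle\subset\langle\delta,c\rangle\subset H_1(\Phi;\mathbb Q)$ and acts trivially on its factors. That is, it acts unipotently.

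Each factor of the rational lower central series embeds in a quotient of a tensor power of $H_1(\Gamma;\mathbb Q)$. The action there is again unipotent, so it preserves a lexicographic order. These orders combine to a bi-order of $\Gamma\rtimes\mathbb Z=\pi_1B(r)$.

*The arc.* Rotation by $\pi$ about the $y$-axis preserves each component of the link. It acts on $\partial N(J)$ as a translation, so it extends over every filling. By the orbifold theorem [BLP], it preserves a hyperbolic metric on $B(r)$, and likewise on $B$. The arc $\sigma_B$ is a component of its fixed set, hence geodesic. ∎

## 4. A satellite knot with GTF surgeries

Fix $k\ge1$. Glue $E$ to $C$ along $\partial N(L_1)$, exchanging meridian and longitude. Since $L_1$ is unknotted, the result $W$ is a knot exterior in $S^3$, with the meridian and longitude of $L_0$.

For $i=1,2$, let $\mu_i,\lambda_i$ be the meridian and longitude of $U_i$. Glue a copy $W_i=C_i\cup E_i$ of $W$ to $\partial N(U_i)$, sending its meridian to $\lambda_i$ and its longitude to $\mu_i\lambda_i^k$. The manifold $B(\infty)$ is a connected sum of two solid tori with meridians $\lambda_1,\lambda_2$. So $W_1\cup B(\infty)\cup W_2=S^3$.

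Let $K_0$ be the image of $J$ in this sphere. For $r\neq0,\infty$, put
$$M=K_0(r)=E_1\cup C_1\cup B(r)\cup C_2\cup E_2,\qquad G=\pi_1M.$$

**Proposition 4.1.** *$G$ is GTF.*

The division of the proof into elliptic and hyperbolic elements follows [CC].

Let $\mathcal T$ be the Bass–Serre tree of the decomposition. The *type* of a vertex is the piece over which it lies. The edges at a vertex that lie over a fixed torus $T$ correspond to the conjugates of a fixed non-trivial $t\in\pi_1T$ in the vertex group, because the centralizer of $t$ there is $\pi_1T$. A bi-order of the vertex group orders these conjugates invariantly. If the piece has two tori, put all edges over one before all edges over the other. We obtain:

> **(O)** The edges at each vertex of $\mathcal T$ can be totally ordered so that $G$ preserves these orders.

### 4.1 Elements that are not conjugate into a piece

The next lemma also follows from the work of Chen and Heuer [CH]. We include a direct proof.

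**Lemma 4.2.** *A generalized torsion element of $G$ is conjugate into the group of a piece.*

*Proof.* Suppose $g$ is not conjugate into a piece. Represent it by a loop crossing the tori minimally, say $\ell\ge2$ times. Label the crossings cyclically by $\mathbb Z/\ell$, and call the part from crossing $i$ to crossing $i+1$ *segment $i$*.

A trivial product of $h$ conjugates of $g$ gives a map to $M$ of a planar surface with $h$ boundary circles, each following this loop. Make the map transverse to the tori. Their preimage contains $h\ell/2$ arcs. Cut along these arcs only. The resulting regions have total Euler characteristic $2-h+h\ell/2$, so at least that many of them are disks.

At the two ends of an arc, the oriented boundary crosses the torus in opposite directions. So the two ends have different labels $i\ne j$. Along one side of the arc, the boundary of a region passes from segment $i-1$ to segment $j$. Give this side the weight $(i-1-j)\bmod \ell$, taken in $\{0,\dots,\ell-1\}$. The two sides of an arc have total weight $\ell-2$, and the total weight of each region is a multiple of $\ell$.

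Suppose a disk region had weight $0$. Then all segments on its boundary would be the same. Lifting it to the universal cover gives a cyclic sequence of edges at one vertex of $\mathcal T$ in which all consecutive pairs are translates of one ordered pair of distinct edges. This contradicts (O).

So each disk has weight at least $\ell$. There are therefore at most $h(\ell-2)/2=h\ell/2-h$ disks, a contradiction. ∎

### 4.2 Elements of the pieces

A *cone* in a group is a conjugation-invariant subsemigroup, possibly empty, that does not contain $1$. The next lemma is a form of [CC, Theorem 4.1].

**Lemma 4.3.** *Cut $M$ along some of the four tori, and choose a cone in the group of each resulting part. Suppose that adjacent cones have the same intersection with the group of their common torus. Then no element of these cones is a generalized torsion element of $G$.*

*Proof.* Otherwise there is a map of a planar surface to $M$ whose boundary circles all represent one element of one cone. Make it transverse to the cutting tori. The preimage circles divide the surface into regions whose dual graph is a tree. Root the tree at a region containing an original boundary circle.

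By induction from the leaves, each preimage circle, suitably oriented, is either trivial or lies in the cones on both of its sides. The root region then expresses $1$ as a non-empty product of elements of a cone, which is impossible. ∎

We use Gabai's theorem that the singular and embedded Thurston norms agree [Ga, Corollary 6.18], in the following form.

> **(N)** Let $z\in H_2(Y,\partial Y;\mathbb Z)$ have Thurston norm at least $1$. If a singular connected planar surface with $h+1\ge2$ boundary circles represents $jz$, then $|j|\le h-1$.

Each of the four tori $T$ cuts $M$ into two *sides* $Y,Y'$. Both are irreducible, with incompressible boundary and $b_1=1$. Moreover, there are simple curves $\lambda_Y,\lambda_{Y'}$ forming a basis of $H_1(T)$ that are null-homologous in $Y$ and $Y'$ respectively.

* On $\partial N(U_i)$, they are $\lambda_i$ and $\mu_i\lambda_i^k$.
* On $\partial E_i$, they are the longitude and meridian of $E_i$. The latter is homologous in $C_i$ to $\pm\lambda_i$.

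Let $z_Y$ generate $H_2(Y,\partial Y)\cong\mathbb Z$, with boundary $\lambda_Y$. A norm-minimizing surface for $z_Y$ can be taken to have no disks or spheres and an odd number of boundary circles. So $z_Y$ has norm at least $1$.

*Proof of Proposition 4.1.* By Lemma 4.2 it suffices to consider $1\ne g\in\pi_1X$, where $X$ is a piece.

*Case 1: $g$ is non-zero in $H_1(Y;\mathbb Q)$ for some side $Y\supset X$.* Let $f:\pi_1Y\to\mathbb Z$ be the intersection number with $\pm z_Y$, with the sign chosen so that $f(g)>0$. In $\pi_1Y$ take the cone $\{f>0\}$. Let $Q$ be its intersection with $\pi_1T$, where $T=\partial Y$. Note that $f(\lambda_{Y'})=\pm1$.

Suppose that a product of $\pi_1Y'$-conjugates of $t_1,\dots,t_h\in Q$ equals some $t\in\pi_1T$ with $f(t)\le0$. This gives a singular planar surface in $Y'$ with $h+1$ boundary circles. It represents $jz_{Y'}$, where
$$|j|=\sum_i f(t_i)-f(t)\ge h .$$
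This contradicts (N). So the conjugates of $Q$ generate a cone in $\pi_1Y'$ that meets $\pi_1T$ exactly in $Q$. Lemma 4.3 applies.

*Case 2: $g$ is rationally null-homologous in every side containing $X$.* Then $g$ is zero in $H_1(X;\mathbb Q)$. Indeed, either $X$ is itself a side, or it is the intersection of two sides covering $M$. In the latter case use Mayer–Vietoris and $H_2(M;\mathbb Q)=0$.

Since $\pi_1X$ is bi-orderable, the conjugates of $g$ generate a cone. For a boundary torus $T$ of $X$, let $Q$ be the intersection of this cone with $\pi_1T$. It lies in the kernel of $H_1(T)\to H_1(X;\mathbb Q)$.

If $X=C_i$, then $Q$ is empty, and we take the empty cone in every other piece.

Otherwise the kernel has rank one, so $Q$ consists of positive multiples of a single primitive class $v$. The piece across $T$ is some $C_i$. Let $T'$ be its other torus, and consider the semigroup generated by the conjugates of $Q$ in $\pi_1C_i$. Since $H_1(T)\cong H_1(C_i)$, it is a cone that meets $\pi_1T$ exactly in $Q$.

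This cone misses $\pi_1T'$. To see this, suppose a product of $h$ conjugates of elements of $Q$ lies in $\pi_1T'$. The resulting planar surface has $h+1$ boundary circles and represents $jz$ with $j\ge h$. Here $z\in H_2(C_i,\partial C_i;\mathbb Z)$ is the class whose boundary on $T$ is $v$. Since $C_i$ is hyperbolic, $z$ has norm at least $1$, contradicting (N).

Use these cones in the neighbors of $X$ and the empty cone in all remaining pieces. Lemma 4.3 applies. ∎

## 5. The knot $K$

Isotope the gluing maps so that $\sigma_{C_1}\cup\sigma_B\cup\sigma_{C_2}$ is a single arc from $\partial E_1$ to $\partial E_2$, with tubular neighborhood $D\times I$. Arrange also that each end disk contains the arc that closes the tunnel $\tau_i\subset E_i$ to an unknot. Join the endpoints of $\tau_1$ and $\tau_2$ by two product strands in $D\times I$. This gives a closed curve $\eta$ disjoint from $K_0$.

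The sphere of (B1) meets $\eta$ twice and exhibits it as a connected sum of two unknots. So $\eta$ is unknotted in $S^3$. We make two modifications.

**Step 1.** Replace $N(\eta)$ by a figure-eight knot exterior, exchanging meridian and longitude. The ambient manifold is still $S^3$. Each meridian disk of $N(\eta)$ has been replaced by a fiber $F$. Thus $D\times I$ has become $R\times I$, where $R$ is a genus two surface with one boundary circle. It contains two disjoint copies $F_1,F_2$ of $F$, and $H_1(R)=H_1(F_1)\oplus H_1(F_2)$.

**Step 2.** Cap off $R$ by a disk, and push this disk around a filling curve of the closed surface. The resulting homeomorphism of $R$ is pseudo-Anosov [Kr]. Let $\psi$ be a high power of it, taken to be the identity on $\partial R$. It has three properties.

* **(ψ1)** Extended by the identity over the capping disk, $\psi$ is isotopic to the identity.
* **(ψ2)** $\psi$ acts trivially on $H_1(R)$.
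* **(ψ3)** There is no non-trivial loop $u$ such that both $u$ and $\psi(u)$ are freely homotopic into $F_1\sqcup F_2$.

For (ψ3), note that $\partial F_1$ and $\psi^{-1}(\partial F_1)$ fill $R$ for a high power [MM]. Such a $u$ would have zero intersection number with both curves, so it would be peripheral. But a non-trivial peripheral loop is not homotopic into either $F_j$.

Cut $R\times I$ along the level lying in the sphere of (B1), and reglue by $\psi$. After Step 1 that sphere is a closed surface consisting of $R$ and a disk. So by (ψ1) the ambient manifold is still $S^3$.

**Let $K$ be the image of $K_0$.** Both steps avoid the Seifert surface $\Theta$ of (B2), so they preserve the meridian and longitude.

From now on, $M$ denotes either $K_0(r)$ with $r\neq0,\infty$, or the exterior of $K_0$. In the latter case the middle piece is $B$. Let $M'$ be the corresponding manifold for $K$.

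The manifold $M'$ is a union of five pieces $X'$. Each is obtained from a piece $X$ of $M$ by *thickening* its geodesic arc, that is, by replacing a tube $D^2\times I$ around the arc with $\Sigma\times I$. Here $\Sigma=F$ for the pieces $E_i$, and $\Sigma=R$ for the others. Sliding along $R\times I$, we regard $\psi$ as part of the gluing map along $\partial E_1'$.

Pinching each $\Sigma$ back to a disk gives a map $M'\to M$. The regluing causes no difficulty, since any two maps $R\to D$ that agree on the boundary are homotopic relative to it. The map induces surjections on the groups of all pieces and of all their boundary surfaces. We obtain an exact sequence
$$1\to N\to\pi_1M'\xrightarrow{\ \pi\ }\pi_1M\to1 .$$

## 6. The kernel $N$

The lifts to $\mathbb H^3$ of the geodesic arc of a piece will be called *lines*. A line has trivial stabilizer, and two cusp points are joined by at most one line.

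**Lemma 6.1.** *Let $T$ be a boundary torus of a piece $X$, and let $S$ be the corresponding component of $\partial X'$. Then $X'$ is aspherical. The preimage of $\pi_1T$ in $\pi_1X'$ is the free product of $\pi_1S$ with copies of $\pi_1\Sigma$, one for each $\pi_1T$-orbit of lines that do not end at the fixed point of $\pi_1T$.*

*Proof.* Put that fixed point at infinity in the upper half-space. Then $\mathbb H^3/\pi_1T\cong T\times(0,\infty)$, with height as the second coordinate. Finitely many lines in this quotient are vertical. On every other line the height has exactly one critical point, a maximum. Only finitely many lines reach any given height, because the lines are locally finite and the level tori are compact.

The cover of the interior of $X'$ that we must describe is obtained by thickening all these lines. Its part above a large height is $S\times[0,\infty)$.

Now lower the height. On passing a maximum, the pair consisting of the upper region and its lines changes by boundary connected sum with a ball containing a trivial arc. After thickening, this is a boundary connected sum with $\Sigma\times I$. Nothing changes between critical levels. So the cover is homotopy equivalent to the wedge of $S$ and the stated copies of $\Sigma$. ∎

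In particular, the pieces $X'$ have incompressible boundary and $M'$ is aspherical. Let $\mathcal T'$ be the Bass–Serre tree of $M'$. Since $\pi$ is onto on all vertex and edge groups, $\mathcal T'/N=\mathcal T$. Thus $N$ is the fundamental group of a tree of groups $N_v,N_e$ over $\mathcal T$.

Identify an edge $e$ at a vertex $v$ with a cusp point of the corresponding copy of $\mathbb H^3$. Taking the kernel of the map to $\pi_1T$ in Lemma 6.1 gives
$$N_v=N_e*\mathop{\ast}_{l\text{ not ending at }e}\Sigma_l,\qquad N_e=\mathop{\ast}_{l\text{ ending at }e}\Sigma_l. \tag{1}$$
Here $\Sigma_l\cong\pi_1\Sigma$ is a suitable conjugate of the group of the thickened line $l$. The second formula holds because $N_e$ is the group of a plane in which a locally finite family of disks has been replaced by copies of $\Sigma$.

**Lemma 6.2.** *The group $N$ is free, and*
$$V:=H_1(N;\mathbb R)=\bigoplus_{\tilde\eta}H_1(F;\mathbb R),$$
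*where $\tilde\eta$ ranges over the lifts of $\eta$ to the universal cover of $M$. The group $\pi_1M$ permutes the summands as it permutes the lifts. A generator of the stabilizer of a lift acts on its summand by the figure-eight monodromy or its inverse.*

*Proof.* Choose a root of $\mathcal T$. By (1), the root group is free, and every other vertex group is the free product of its parent edge group with a free group. So $N$ is free.

By Mayer–Vietoris, $V$ is the direct sum of the $H_1(N_v;\mathbb R)$ modulo the edge identifications. By (1), each $H_1(N_v;\mathbb R)$ has one summand $H_1(F;\mathbb R)$ for each arc in which a lift of $\eta$ meets that lifted piece. By (ψ2), the identifications are the same as they were before Step 2. They identify the summands of consecutive arcs along each lift. ∎

For the rest of this section let $M=K_0(r)$ and $G=\pi_1M$. The next proof adapts the method of ordering a tree by counting turns [ADS].

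**Lemma 6.3.** *The lifts of $\eta$ admit a $G$-invariant total order.*

*Proof.* Regard $\eta$ as an element of $G$. Its arcs are essential in their pieces, so it has an axis in $\mathcal T$. One period of the axis has vertex types
$$E_1,\ C_1,\ B,\ C_2,\ E_2,\ C_2,\ B,\ C_1 .$$

Let $\xi_0$ be the attracting end. Two distinct edges at a vertex have trivial common stabilizer. So the stabilizer of $\xi_0$ embeds in $\mathbb Z$ by signed translation length. These lengths are multiples of $8$, because $G$ preserves types. Hence the stabilizer is $\langle\eta\rangle$, and it suffices to order the orbit $G\xi_0$.

When a reduced path passes through a vertex, call the turn $+1$ if its incoming edge precedes its outgoing edge in the order (O), and $-1$ otherwise. In each of $C_1,B,C_2$, the curve $\eta$ follows the same arc twice in opposite directions, so those turns cancel. Reversing the orders at all vertices of type $E_2$ if necessary, we make the turns at $E_1$ and $E_2$ cancel too. The turns in one period now sum to zero.

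For distinct $\xi,\xi'\in G\xi_0$, choose vertices $w,w'$ of type $E_1$ far out towards $\xi,\xi'$ on the line joining them. Let $\rho(\xi,\xi')$ be the sum of the turns at the interior vertices of the path from $w$ to $w'$.

Since periods contribute zero, $\rho$ is well defined. It is $G$-invariant and antisymmetric. Its values are odd, because the path has even length. For three distinct ends,
$$\rho(\xi,\xi')+\rho(\xi',\xi'')+\rho(\xi'',\xi)=\pm1,$$
because all turns cancel except the three at the center of the tripod, and those cannot all have the same sign. It follows that the relation $\rho(\xi,\xi')>0$ is transitive. It is the required order. ∎

**Proposition 6.4.** *For $r\ne0,\infty$, the group $\pi_1K(r)$ is GTF.*

*Proof.* By Proposition 4.1, any generalized torsion element lies in $N$.

Choose an eigenbasis of one summand of $V$ and translate it to the other summands. Order the resulting basis first by Lemma 6.3 and then by eigenvector. The eigenvalues are positive, so $G$ acts by order-preserving permutations of this basis combined with positive rescalings. The same holds for the lexicographically ordered basis of $V^{\otimes d}$. Hence $G$ preserves the sign of the leading coefficient of every non-zero element of $V^{\otimes d}$.

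Let $1\ne g\in N$. Since $N$ is free, $g\in\gamma_dN\setminus\gamma_{d+1}N$ for some $d$, where $\gamma_dN$ denotes the lower central series. By Magnus's theorem there is a natural embedding $\gamma_dN/\gamma_{d+1}N\hookrightarrow V^{\otimes d}$. The images of all $\pi_1K(r)$-conjugates of $g$ have leading coefficients of the same sign. So no non-empty sum of them is zero, and $g$ is not a generalized torsion element. ∎

## 7. Hyperbolicity and the end of the proof

Again let $M'$ be either $K(r)$ or the exterior of $K$. An element fixing an edge of $\mathcal T'$ determines a free homotopy class of loops in the corresponding surface $S$.

**Lemma 7.1.** *Suppose $g\ne1$ fixes two distinct edges at a vertex of $\mathcal T'$. Then the two free homotopy classes it determines are represented by $u\times\{0\}$ and $u\times\{1\}$, at the two ends of the thickened arc $\Sigma\times I$, for some loop $u$ in $\Sigma$.*

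*Proof.* Suppose first that the two edges have the same image in $\mathcal T$. Their stabilizers are then $\pi_1S$ and a conjugate of it by an element of the free product in Lemma 6.1 that lies outside $\pi_1S$. Free factors are malnormal, so this is impossible.

So the images are distinct edges $e,e'$ at a vertex $v$ of $\mathcal T$. Hence $\pi(g)=1$, and with suitable base points $g\in N_e\cap N_{e'}$.

By (1), killing all $\Sigma_l$ with $l$ not ending at $e$ retracts $N_v$ onto $N_e$. This retraction fixes $g$. It kills $N_{e'}$ unless some line $l$ joins $e$ to $e'$. In that case $l$ is unique, and the retraction maps $N_{e'}$ into a conjugate of $\Sigma_l$.

Thus $l$ exists, and $g$ is conjugate in $N_e$ to some $u\in\Sigma_l$. By symmetry, $g$ is conjugate in $N_{e'}$ to an element $u'$ carried by the other end of $l$. The elements $u,u'$ are conjugate in $N_v$, hence in its free factor $\Sigma_l$. ∎

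**Proposition 7.2.** *Every subgroup $A\cong\mathbb Z^2$ of $\pi_1M'$ is conjugate into the group of $\partial M'$. In particular, there is no such subgroup when $M'$ is closed.*

*Proof.* Suppose $A$ fixes no vertex of $\mathcal T'$. Then it translates along an axis, and some $1\ne g\in A$ fixes this axis pointwise. Apply Lemma 7.1 at each vertex of the axis. The arcs in the three middle pieces join different boundary components, so the axis contains a segment of types $E_1,C_1,B,C_2,E_2$.

Loops in $R$ that are freely homotopic in a splitting surface $S$ are freely homotopic in $R$, since the rest of $S$ is a one-holed torus. So $g$ determines a single non-trivial class in $R$ along the whole product $R\times I$. At both ends this class is carried by $F_1\sqcup F_2$, and the two identifications differ by $\psi$. This contradicts (ψ3).

So we may assume that $A$ lies in the group of a piece $X'$. Let $N_v$ be the kernel of $\pi_1X'\to\pi_1X$. It is free, so some $a\in A$ has $\pi(a)\ne1$, and then $\pi(a)$ has infinite order.

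Suppose $1\ne g\in A\cap N_v$. Its leading Magnus term is a non-zero element of a tensor power of $\bigoplus_lH_1(\Sigma_l)$, and it is fixed by $\pi(a)$. The lines occurring in this term form a finite, non-empty, $\pi(a)$-invariant set. This is impossible because lines have trivial stabilizers.

Thus $\pi(A)\cong\mathbb Z^2$, and after conjugation it lies in a cusp group $\pi_1T$ of $X$. By Lemma 6.1, $A$ is conjugate into $\pi_1S$. The four splitting surfaces have genus three, so $S=\partial M'$. ∎

*Proof of Theorem B.* The manifolds $M'$ are aspherical. By Proposition 7.2 and geometrization, $K$ is a hyperbolic knot and $K(r)$ is hyperbolic for all $r\ne0,\infty$. Proposition 6.4 completes the proof of (1).

By Thurston's hyperbolic Dehn surgery theorem, the holonomy representations of $K(m)$ converge to the faithful holonomy of $G(K)$ as $m\to\infty$. So each non-trivial element of $G(K)$ survives in some $\pi_1K(m)$ with $m\neq0$. It follows from (1) that $G(K)$ is GTF.

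To compute the Alexander polynomial, pinch the thickened arcs, and then pinch each knot exterior $W_i$ to a solid torus. This maps $S^3$ to the sphere obtained by $(1/k,1/k)$-surgery on $U_1\cup U_2$. The map is a homeomorphism over a neighborhood of $\Theta$, so it preserves the Seifert form of $\Theta$.

In the target, $J$ is the double twist knot with Conway polynomial $1+k^2z^2$; for $k=1$ it is a trefoil. Hence $K$ has genus one and
$$\Delta_K(t)=k^2t^2-(2k^2-1)t+k^2 .$$

Ito [It] proved that if $\deg\Delta_K=2g(K)$ and $G(K)$ is bi-orderable, then $\Delta_K$ has a positive real root. Our polynomial has discriminant $1-4k^2<0$. So $G(K)$ is not bi-orderable, which proves (2). ∎
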